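\documentclass{article}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{ThmL}{Theorem}
\renewcommand{\theThmL}{\Alph{ThmL}}
\newtheorem*{Rem}{Remark}

\newcommand{\ol}{\overline}

\numberwithin{equation}{section}

\title{A barrier proof of rescaled convergence for the Yamabe flow on asymptotically flat manifolds with nonpositive Yamabe constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carron, Chen and Wang proved that on an asymptotically flat manifold with Yamabe constant $Y\leq 0$, a rescaling of the Yamabe flow converges to the constant scalar curvature metric of the one-point compactification. We give a short proof of their result by trapping the conformal factor between explicit barriers. The barriers also show that the convergence is uniform on the whole manifold when $Y<0$, and that the exact blow-up rate is $t^{\frac{n-2}{n+2}}$ when $Y=0$.
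\end{abstract}

\section{Introduction}

This article concerns the large-time behavior of the Yamabe flow
\begin{equation}\label{floweq}
\partial_t g=-R_g\,g,\qquad g(0)=g_0,
\end{equation}
on a connected asymptotically flat (AF) manifold $(M^n,g_0)$, $n\geq 3$. The flow is due to Hamilton \cite{Hamilton}, and the convergence theory on closed manifolds was developed by Chow, Ye, Schwetlick--Struwe and Brendle \cite{Chow,Ye,SS,Brendle}. In the AF setting, Cheng and Zhu \cite{CZ} obtained short-time solutions, which they called fine solutions. Chen and Wang \cite{CW}, and independently Ma \cite{Ma}, proved long-time existence. Definitions are recalled in Section \ref{subsec_def}.

\begin{Thm}[{\cite[Theorem 1.1 and Section 2.2]{CW}}]\label{thm_exist}
On a $C^{k+\alpha}_{-\tau}$ AF manifold with $k\geq2$, \eqref{floweq} has a fine solution $g(t)=u(\cdot,t)^{\frac4{n-2}}g_0$ which exists and remains AF for all $t\geq0$. In particular, $u$ and the curvature of $g(t)$ are bounded on $M\times[0,T]$ for each $T$, and $u(\cdot,t)\to1$ at infinity for each $t$.
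\end{Thm}

Throughout, $u$ denotes such a solution. Its behavior as $t\to\infty$ depends on the sign of the Yamabe constant
\[
Y=\inf_{0\neq v\in C_0^\infty(M)}\frac{Q(v)}{\|v\|_{L^{2n/(n-2)}}^2},\qquad Q(v)=\int_M \big(a_n|\nabla v|^2+R_0v^2\big)\,dV_{g_0},
\]
where $a_n=\frac{4(n-1)}{n-2}$ and $R_0=R_{g_0}$. For $k\geq 3$ the flow converges exactly when $Y>0$ \cite[Theorem 1.2]{CW}. Carron, Chen and Wang \cite{CCW} found the blow-up profile when $Y\leq0$, and our purpose is to give a simpler proof of their result.

Set
\[
N=\frac{n+2}{n-2},\qquad m=\frac{n-2}{4},\qquad L=-a_n\Delta_{g_0}+R_0,
\]
and note that $mN=m+1$. Then \eqref{floweq} becomes
\begin{equation}\label{eq_u}
Pu:=\frac1{m+1}\,\partial_t u^N+Lu=0,\qquad u(\cdot,0)=1.
\end{equation}
Let $r\geq1$ be a smooth function equal to $|x|$ near infinity, and let $\ol M=M\cup\{q\}$ be the one-point compactification. In the following three theorems $(M^n,g_0)$ is $C^{k+\alpha}_{-\tau}$ AF with $k\geq3$ and $\tau>0$, and $\alpha'<\alpha$ is arbitrary.

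\begin{ThmL}\label{thmA}
Suppose $Y<0$. There is exactly one positive solution $w$ of $Lw=-w^N$ which tends to zero at infinity, and
\[
t^{-\frac{n-2}4}u(\cdot,t)\longrightarrow w\qquad\text{as }t\to\infty,
\]
uniformly on $M$ and in $C^{k,\alpha'}_{loc}$. Moreover $C^{-1}r^{2-n}\leq w\leq Cr^{2-n}$, and $w^{\frac4{n-2}}g_0$ extends to $\ol M$ as the only metric of scalar curvature $-1$ in its conformal class.
\end{ThmL}

When $Y=0$ the growth is slower.

\begin{ThmL}\label{thmB}
Suppose $Y=0$. Then $\sup_M u(\cdot,t)=o(t^{\frac{n-2}4})$. More precisely, on $M\times[0,\infty)$,
\begin{equation}\label{eq_rate}
C^{-1}\Big(1+t^{\frac{n-2}{n+2}}r^{2-n}\Big)\leq u\leq C\Big(1+t^{\frac{n-2}{n+2}}r^{2-n}\Big).
\end{equation}
\end{ThmL}

\begin{ThmL}\label{thmC}
Suppose $Y=0$, and let $K\subset M$ be compact and nonempty. There is exactly one positive solution $w$ of $Lw=0$ with $\max_Kw=1$, and
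\[
\frac{u(\cdot,t)}{\max_Ku(\cdot,t)}\longrightarrow w\qquad\text{in }C^{k,\alpha'}_{loc}\text{ as }t\to\infty.
\]
Moreover $C^{-1}r^{2-n}\leq w\leq Cr^{2-n}$, and $w^{\frac4{n-2}}g_0$ extends to $\ol M$ as the only scalar flat metric in its conformal class, up to scaling.
\end{ThmL}

\begin{Rem}
These statements contain the three main theorems of \cite{CCW}. The uniform convergence in Theorem \ref{thmA} and the rate \eqref{eq_rate} are not stated there, and we have not found \eqref{eq_rate} elsewhere.
\end{Rem}

The only earlier proof we know is that of \cite{CCW}. It obtains $w$ by compactifying $M$ and applying the solution of the Yamabe problem on singular spaces \cite{ACM}. It then identifies the monotone limit of $t^{-m}u$ by removing a singularity at $q$ with a Green's function. When $Y=0$ it also uses the prescribed scalar curvature theorem of \cite{DM} to start an auxiliary Yamabe flow, bounds the curvature of that flow, and transfers a Harnack inequality from it to $u$.

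None of these steps is needed here. We find $w$ by minimizing on $M$. The main observation is that
\[
2+r^{-\sigma}+\lambda(t)\,w,\qquad \sigma>0\text{ small},
\]
is a supersolution of \eqref{eq_u} whenever $\lambda$ satisfies a simple differential inequality. When $Y<0$ this squeezes $u$ against the exact solution $t^mw$, which proves convergence and uniqueness together. When $Y=0$ it gives the upper bound in \eqref{eq_rate}, and one further barrier gives the lower bound. Apart from Theorem \ref{thm_exist}, which the statements presuppose, we quote only the Sobolev inequality and textbook linear theory.

Several ingredients are borrowed. From \cite{CCW} we keep the parabolic comparison principle, the lower barrier $t^mw$, the rescaling used for interior estimates, and the idea of identifying the limit in Theorem \ref{thmC} through $R_{g(t)}\geq-1/t$ and a Liouville property. All of these are proved below. We derive the curvature bound by the scaling argument of B\'enilan and Crandall \cite{BC}, and the Liouville property by an argument familiar from the theory of critical Schr\"odinger operators \cite{Pinchover}. Comparison with separable solutions is a classical technique in nonlinear diffusion \cite{AP}. The minimization is the usual direct method, close to \cite[Section 3]{DM}, and for compactification by inversion see \cite{Herzlich,DM}.

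\subsection{Organization of the article}
Section \ref{sec_prelim} contains the comparison principles, the construction of $w$, and the upper barrier common to both cases. Theorem \ref{thmA} is proved in Section \ref{sec_neg}, and Theorems \ref{thmB} and \ref{thmC} in Section \ref{sec_zero}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Asymptotically flat manifolds}\label{subsec_def}

We follow the definition in \cite{CW,CCW}. The complement of a compact subset of $M$ is identified with the exterior of a ball in $\mathbb R^n$. The metric $g_0$ is $C^{k+\alpha}_{-\tau}$ AF, where $0<\alpha<1$ and $\tau>0$, if it is locally $C^{k,\alpha}$ and in these coordinates
\[
\partial^j(g_0-\delta)=O(r^{-\tau-j}),\qquad 0\leq j\leq k,
\]
with the corresponding weighted H\"older bound on the derivatives of order $k$. In particular $R_0=O(r^{-2-\tau})$, so $R_0\in L^{n/2}(M)$. The Sobolev inequality holds on $M$ \cite[Lemma 2.1]{DM}: there is $S>0$ such that
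\begin{equation}\label{eq_sob}
S\|v\|^2\leq\int_Ma_n|\nabla v|^2\qquad\text{for all }v\in C_0^\infty(M).
\end{equation}
Here and below $\|\cdot\|$ is the norm of $L^{2n/(n-2)}(M)$.

Fix $0<\sigma<\min\{\tau,1\}$ and put
\[
H=2+r^{-\sigma},\qquad G_\pm=r^{2-n}(1\mp r^{-\sigma}).
\]
For every real $\beta$ we have $Lr^{-\beta}=a_n\beta(n-2-\beta)r^{-\beta-2}+O(r^{-\beta-2-\tau})$. Hence there are $c_0>0$ and a large $r_0$ such that on $E=\{r>r_0\}$,
\begin{equation}\label{eq_powers}
\begin{gathered}
Lr^{-\sigma}\geq c_0r^{-2-\sigma},\qquad LH>0,\\
\pm LG_\pm\geq c_0r^{-n-\sigma},\qquad \tfrac12r^{2-n}\leq G_\pm\leq2r^{2-n}.
\end{gathered}
\end{equation}
We write $M_\rho=\{r\leq\rho\}$.

\subsection{Comparison principles}

\begin{Lem}\label{lem_ell}
Let $\Omega\subset M$ be open, let $V$ be a function on $\Omega$, and let $\mathcal L=L+V$. Assume that some $Z\in C^2(M)$ satisfies $\inf_\Omega Z>0$ and $\mathcal LZ>0$ on $\Omega$. Let $z\in C^2(\Omega)\cap C(\ol\Omega)$ satisfy $z\geq0$ on $\partial\Omega$, and $\liminf_{r\to\infty}z\geq0$ if $\Omega$ is unbounded. If $\mathcal Lz\geq0$ wherever $z<0$, then $z\geq0$ on $\Omega$.
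\end{Lem}
\begin{proof}
Otherwise $z/Z$ attains a negative minimum $-\mu$ at some $x\in\Omega$. The nonnegative function $z+\mu Z$ vanishes at $x$, so $\mathcal L(z+\mu Z)(x)\leq0$. But $\mathcal Lz(x)\geq0$ and $\mathcal LZ(x)>0$.
\end{proof}

By \eqref{eq_powers}, the lemma applies to $L$ on $E$, with $Z=H$. The parabolic statement is a variant of \cite[Lemma 2.3]{CCW}.

\begin{Lem}\label{lem_par}
Let $v$ be continuous on $M\times[0,\infty)$, and positive, $C^2$ in $x$ and $C^1$ in $t$ for $t>0$. Suppose $v$ tends to a constant $\ell$ as $r\to\infty$, uniformly on bounded time intervals. If $Pv\leq0$, $v(\cdot,0)<1$ and $\ell<1$, then $v\leq u$. If $Pv\geq0$, $v(\cdot,0)>1$ and $\ell>1$, then $v\geq u$.
\end{Lem}
\begin{proof}
We prove the first assertion; the second is symmetric. Fix $T>0$. Since $\partial_tu=-mR_{g(t)}u$ is bounded on $M\times[0,T]$, the convergence $u\to1$ at infinity is uniform for $t\in[0,T]$. So for all large $\rho$ we have $v<u$ on $\partial M_\rho\times[0,T]$. By continuity, $v<u$ also on $M_\rho\times[0,t_0]$ for some $t_0>0$. On $M_\rho\times[t_0,T]$ the difference $d=u-v$ satisfies
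\[
\frac1mu^{N-1}\partial_td-a_n\Delta_{g_0} d+\Big(R_0+\frac{\partial_tv}{m}\cdot\frac{u^{N-1}-v^{N-1}}{u-v}\Big)d=Pu-Pv\geq0,
\]
where the quotient is read as a derivative when $u=v$. This inequality is uniformly parabolic with bounded coefficients, so $d\geq0$ by the maximum principle. Now let $\rho\to\infty$.
\end{proof}

\subsection{The limiting profile and its compactification}\label{subsec_profile}

From now on $Y\leq0$. We set $\kappa=1$ if $Y<0$, and $\kappa=0$ if $Y=0$.

\begin{Prop}\label{prop_w}
The problem
\begin{equation}\label{eq_w}
Lw=-\kappa w^N,\qquad w>0,\qquad w\to0\text{ at infinity},
\end{equation}
has a solution in $C^{k,\alpha}_{loc}$. Every solution satisfies $C^{-1}r^{2-n}\leq w\leq Cr^{2-n}$ for some $C>0$.
\end{Prop}
\begin{proof}
Let $\mathcal D$ be the completion of $C_0^\infty(M)$ in the norm $\|\nabla v\|_{L^2}$. Since $|\int R_0v^2|\leq\|R_0\|_{L^{n/2}}\|v\|^2$, the constant $Y$ is finite, and by \eqref{eq_sob} the form $Q$ is continuous on $\mathcal D$. Choose $v_j\in\mathcal D$ with $\|v_j\|=1$ and $Q(v_j)\to Y$. Taking absolute values, we may assume $v_j\geq0$. The sequence is bounded in $\mathcal D$, so a subsequence converges weakly in $\mathcal D$ and almost everywhere to some $v\geq0$ with $\|v\|\leq1$. Then $v_j^2\to v^2$ weakly in $L^{n/(n-2)}$, and therefore
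\[
\int_MR_0v^2=\lim_{j\to\infty}\int_MR_0v_j^2\leq Y-S<0.
\]
Thus $v\neq0$. Lower semicontinuity of the Dirichlet integral and $Y\leq0$ give
\[
Y\|v\|^2\leq Q(v)\leq Y\leq Y\|v\|^2 .
\]
So $v$ is a minimizer. After normalizing $\|v\|=1$, it solves $Lv=Yv^N$ weakly.

In particular $Lv\leq0$. By the local bound for subsolutions \cite[Theorem 8.17]{GT}, the supremum of $v$ on a coordinate ball is at most a constant times its $L^{2n/(n-2)}$ norm on the doubled ball. The constant is uniform over unit balls in the end. Hence $v$ is bounded and tends to zero at infinity. Elliptic regularity and the strong maximum principle show that $v$ is positive and $C^{k,\alpha}_{loc}$. Take $w=|Y|^mv$ if $Y<0$, and $w=v$ if $Y=0$.

Now let $w$ be any solution of \eqref{eq_w}. Choose $C$ large and $\epsilon>0$ small, so that $\epsilon G_-\leq w\leq CG_+$ on $\partial E$ and $(2\epsilon)^N\leq c_0\epsilon$. On $E$ we have $L(CG_+-w)\geq0$, and at points of $E$ where $w<\epsilon G_-$,
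\[
L(w-\epsilon G_-)\geq-(2\epsilon)^Nr^{-n-2}+c_0\epsilon\, r^{-n-\sigma}\geq0 .
\]
Lemma \ref{lem_ell} gives $\epsilon G_-\leq w\leq CG_+$ on $E$, and the bounds follow.
\end{proof}

The next proposition is needed only for the assertions about $\ol M$, and plays no part in the proof of convergence. We use $y=x/|x|^2$ as a chart around $q$, and put $\ol g=r^{-4}g_0$.

\begin{Prop}\label{prop_compact}
If $w$ solves \eqref{eq_w}, then the metric $w^{\frac4{n-2}}g_0$, which has scalar curvature $-\kappa$, extends to a continuous Riemannian metric on $\ol M$ of class $W^{2,p}$ for some $p>n/2$.
\end{Prop}
\begin{proof}
The Jacobian $\partial x/\partial y$ is $|y|^{-2}$ times an orthogonal matrix homogeneous of degree zero. Hence $\partial_y^j(\ol g-\delta)=O(|y|^{\sigma-j})$ for $0\leq j\leq3$. The metric in question is $\phi^{\frac4{n-2}}\ol g$, where $\phi=r^{n-2}w$ lies between two positive constants. For $y\neq0$,
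\[
a_n\Delta_{\ol g}\phi=f:=R_{\ol g}\,\phi+\kappa\phi^N=O(|y|^{\sigma-2}).
\]
Interior estimates on the balls $B(y,|y|/2)$ give $\partial\phi=O(|y|^{-1})$, and hence $\partial f=O(|y|^{\sigma-3})$. As $n\geq3$, it follows that $\phi\in W^{1,2}$. The equation holds weakly across $q$, because the boundary term on $\{|y|=\epsilon\}$ is $O(\epsilon^{n-2})$.

Since $f\in L^p$ for some $p>n/2$, the De Giorgi--Nash theorem \cite[Theorem 8.24]{GT} shows that $\phi$ extends to $q$ with $\phi-\phi(q)=O(|y|^\beta)$ for some $\beta\in(0,\sigma]$. Schauder estimates for $\phi-\phi(q)$ on the same balls now give $\partial^j\phi=O(|y|^{\beta-j})$ for $j=1,2$. Therefore $\phi^{\frac4{n-2}}\ol g$ is continuous and positive definite at $q$, and belongs to $W^{2,p}$ for $n/2<p<n/(2-\beta)$.
\end{proof}

As in \cite[Proposition 2.9]{CCW}, uniqueness on $\ol M$ is understood among the metrics $\psi^{\frac4{n-2}}\ol g$ with $0<\psi\in W^{1,2}\cap L^\infty(\ol M)$. If such a metric has scalar curvature $-\kappa$ in the weak sense, then by elliptic regularity $r^{2-n}\psi$ is a classical solution of \eqref{eq_w}. So uniqueness on $\ol M$ follows from uniqueness for \eqref{eq_w}, both up to scaling when $\kappa=0$.

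\subsection{An upper barrier and rescaled solutions}

For the rest of the article, $w$ is an arbitrary solution of \eqref{eq_w}. Since $LH>0$ outside a compact set, we can fix $A>0$ such that
\[
LH\geq-Aw^N\qquad\text{on }M.
\]

\begin{Prop}\label{prop_upper}
Let $\lambda$ be continuous on $[0,\infty)$, and positive and $C^1$ on $(0,\infty)$. If
\begin{equation}\label{eq_ode}
(\lambda^N)'\geq(m+1)(\kappa\lambda+A),
\end{equation}
then $u\leq3+\lambda(t)w$ on $M\times[0,\infty)$.
\end{Prop}
\begin{proof}
Let $v=H+\lambda w$. Since $\lambda'>0$ and $v\geq\lambda w$,
\[
\partial_tv^N=Nv^{N-1}\lambda'w\geq(\lambda^N)'w^N,\qquad\text{while}\qquad Lv\geq-(A+\kappa\lambda)w^N .
\]
Thus $Pv\geq0$. Also $v>2$, and $v\to2$ at infinity. Lemma \ref{lem_par} gives $u\leq v\leq 3+\lambda w$.
\end{proof}

The equation $Pv=0$ is invariant under the scaling
\begin{equation}\label{eq_scale}
v(x,t)\longmapsto\mu^{-m}v(x,\mu t),\qquad\mu>0 .
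\end{equation}
As in the proof of \cite[Proposition 4.8]{CCW}, this turns pointwise bounds into bounds on derivatives.

\begin{Lem}\label{lem_reg}
Let $0<\gamma\leq m$. Suppose that on each compact subset of $M$, the function $t^{-\gamma}u$ stays between two positive constants for $t\geq1$. Then the family $\{t^{-\gamma}u(\cdot,t)\}_{t\geq2}$ is bounded in $C^{k,\alpha}_{loc}$, and hence precompact in $C^{k,\alpha'}_{loc}$.
\end{Lem}
\begin{proof}
For $T\geq2$ and $s\in[-\frac12,0]$, let $v(x,s)=T^{-\gamma}u(x,T+T^{\gamma/m}s)$. The time argument lies in $[T/2,T]$, so on compact sets $v$ lies between positive constants independent of $T$. By \eqref{eq_scale} we have $Pv=0$, that is,
\[
\partial_sv=(n-1)v^{1-N}\Delta_{g_0}v-mR_0v^{2-N}.
\]
The interior Krylov--Safonov estimate bounds $v$ in a H\"older norm. Since $R_0\in C^{k-2,\alpha}_{loc}$, repeated use of the interior Schauder estimates then bounds $v(\cdot,0)$ in $C^{k,\alpha}_{loc}$, independently of $T$. For these estimates see \cite[Chapters IV and VII]{Lieberman}.
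\end{proof}

\section{The case $Y<0$}\label{sec_neg}

Here $\kappa=1$, and the upper barrier can be made to match an exact solution as closely as we wish.

\begin{proof}[Proof of Theorem \ref{thmA}]
The function $t^mw$ satisfies $P(t^mw)=0$ and vanishes at $t=0$ and at infinity. So $t^mw\leq u$ by Lemma \ref{lem_par}; this is the lower barrier of \cite[Lemma 3.1]{CCW}.

Given $\theta>1$, let $\lambda=(\theta t+b)^m$, where $b>0$ is chosen so that $(\theta-1)b^m=A$. Then
\[
(\lambda^N)'=(m+1)\theta\lambda\geq(m+1)(\lambda+A),
\]
so Proposition \ref{prop_upper} applies. Together the two bounds read
\[
w\leq t^{-m}u\leq\Big(\theta+\frac bt\Big)^mw+3t^{-m}.
\]
Letting $t\to\infty$ and then $\theta\to1$, we see that $t^{-m}u\to w$ uniformly on $M$. By Lemma \ref{lem_reg} with $\gamma=m$, the convergence also holds in $C^{k,\alpha'}_{loc}$.

We have shown that every solution of \eqref{eq_w} equals $\lim_{t\to\infty}t^{-m}u$, so the solution is unique. The remaining assertions follow from Section \ref{subsec_profile}.
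\end{proof}

\section{The case $Y=0$}\label{sec_zero}

In this section $\kappa=0$, so that $Lw=0$.

\subsection{The exact blow-up rate}

The lower barrier is built from $w$ and a stationary strict subsolution.

\begin{Lem}\label{lem_h}
There is a positive function $h\in C^2(M)$ with $Lh=-w^Nh$ and $h\to1$ at infinity.
\end{Lem}
\begin{proof}
Let $\mathcal L=L+w^N$. We have $\mathcal L1=R_0+w^N=o(r^{-2-\sigma})$, so \eqref{eq_powers} gives $\mathcal Lr^{-\sigma}>|\mathcal L1|$ outside a compact set. Since $\mathcal Lw=w^{N+1}>0$, the function $Z=r^{-\sigma}+Bw$ satisfies $\mathcal LZ>|\mathcal L1|$ on all of $M$ when $B$ is large.

Lemma \ref{lem_ell} therefore applies to $\mathcal L$ on bounded domains. For large $j$, the Dirichlet problem
\[
\mathcal Lh_j=0\quad\text{in }M_j,\qquad h_j=1\quad\text{on }\partial M_j
\]
thus has at most one solution, and it has one by the Fredholm alternative. Applying Lemma \ref{lem_ell} to $h_j$ and to $Z\pm(h_j-1)$ gives $h_j\geq0$ and $|h_j-1|\leq Z$. By Schauder estimates, a subsequence converges in $C^2_{loc}$ to a solution $h\geq0$ of $\mathcal Lh=0$ with $|h-1|\leq Z$. Hence $h\to1$ at infinity, and $h>0$ by the strong maximum principle.
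\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Proposition \ref{prop_upper} with $\lambda^N=(m+1)At$ gives
\[
u\leq3+Ct^{1/N}w .
\]
By Proposition \ref{prop_w} this is the upper bound in \eqref{eq_rate}. Since $1/N=m/(m+1)<m$, it already shows that $\sup_Mu(\cdot,t)=o(t^m)$.

For the lower bound, choose $\epsilon>0$ with $2\epsilon\sup h<1$ and $(2\epsilon)^{N-1}\leq\inf h$, and set
\[
v=\epsilon(h+F),\qquad F=(h^N+tw^N)^{1/N}.
\]
We first check that $LF\leq0$. Fix $t$ and a point $x_0$. On the positive quadrant, the function $(\xi,\eta)\mapsto(\xi^N+t\eta^N)^{1/N}$ is convex, homogeneous of degree one, and nondecreasing in each variable. Its tangent plane at $(h(x_0),w(x_0))$ gives constants $c_1,c_2\geq0$ such that $F\geq c_1h+c_2w$ on $M$, with equality at $x_0$. Hence $LF\leq c_1Lh+c_2Lw\leq0$ at $x_0$.

It follows that $Lv\leq-\epsilon hw^N$. On the other hand, since $\partial_tF^N=w^N$ and $F\geq h$,
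\[
0\leq\partial_tv^N=\epsilon^N\Big(1+\frac hF\Big)^{N-1}w^N\leq\epsilon(2\epsilon)^{N-1}w^N\leq\epsilon hw^N .
\]
Thus $Pv\leq0$. Also $v(\cdot,0)=2\epsilon h<1$, and $v\to2\epsilon<1$ at infinity. Lemma \ref{lem_par} gives
\[
u\geq v\geq\epsilon\big(h+t^{1/N}w\big),
\]
which is the lower bound in \eqref{eq_rate}.
\end{proof}

\subsection{Convergence of the normalized solution}

It remains to identify the limit. We use the following Liouville property; compare \cite[Proposition 4.9]{CCW}.

\begin{Lem}\label{lem_liouville}
Every positive $z\in C^2(M)$ with $Lz\geq0$ is a constant multiple of $w$.
\end{Lem}
\begin{proof}
Let $c$ be the minimum of $z/w$ on the compact set $M\setminus E$. By Lemma \ref{lem_ell}, $z-cw\geq0$ on $E$ as well. So $z-cw$ is a nonnegative supersolution of $L$ on $M$ which vanishes somewhere. By the strong maximum principle it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
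Normalize $w$ by $\max_Kw=1$. Lemma \ref{lem_liouville} and Section \ref{subsec_profile} give all the assertions except the convergence.

For $\mu>1$, the solution $\mu^{-m}u(x,\mu t)$ given by \eqref{eq_scale} equals $\mu^{-m}<1$ at $t=0$ and at infinity. By Lemma \ref{lem_par} it lies below $u$. Differentiating at $\mu=1$ gives $t\,\partial_tu\leq mu$, which is the bound $R_{g(t)}\geq-1/t$. Together with \eqref{eq_rate}, this shows that
\begin{equation}\label{eq_almost}
Lu=-\frac1mu^{N-1}\partial_tu\geq-\frac{u^N}t\geq-C\qquad\text{for }t\geq1 .
\end{equation}

Let $z_t=u(\cdot,t)/\max_Ku(\cdot,t)$. By \eqref{eq_rate}, the denominator is comparable to $t^{1/N}$ for $t\geq1$, and Lemma \ref{lem_reg} applies with $\gamma=1/N$. So every sequence $t_j\to\infty$ has a subsequence along which $z_{t_j}$ converges in $C^{k,\alpha'}_{loc}$ to a positive function $z$ with $\max_Kz=1$. By \eqref{eq_almost} we have $Lz_t\geq-Ct^{-1/N}$, and hence $Lz\geq0$. Lemma \ref{lem_liouville} gives $z=w$. Since the limit does not depend on the sequence, $z_t\to w$ in $C^{k,\alpha'}_{loc}$ as $t\to\infty$.
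\end{proof}

\end{document}
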